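\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A Lagrangian proof of the $\ep^{-4}$ lifespan for radially homogeneous
solutions of the inviscid Surface Quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro, C\'ordoba and Zheng proved that symmetric, radially homogeneous
perturbations of size $\ep$ of the steady state $\theta=|x|$ of the inviscid SQG
equation keep their regularity for a time of order $\ep^{-4}$. We give a simpler
proof. In Lagrangian coordinates adapted to the conservation of area, the problem
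becomes an ordinary differential equation whose Taylor coefficients have bounded
real Fourier symbols. The normal form is then computed as in finite dimensions,
with no symbolic calculus and no loss of derivatives. The proof also lowers the
smallness assumption from $H^{16}$ to $H^3$, and the same conservation law gives a
short construction of the analytic travelling waves.
\end{abstract}

\section{Introduction}

In the inviscid Surface Quasi-geostrophic equation (SQG) a scalar $\theta$ on the
plane is carried by the incompressible flow that it generates:
\[
\pa_t\theta+\mathbf u\cdot\nabla\theta=0,\qquad
\mathbf u=-\nabla^\perp(-\Delta)^{-1/2}\theta .
\]
Constantin, Majda and Tabak \cite{CMT} drew attention to its analogy with the 3D
Euler equations. For a perturbation of size $\ep$, a direct energy estimate reaches
at best times of order $1/\ep$. This paper is about a class of solutions that live
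much longer, and about a short way of proving that they do.

\subsection{Previous results on long time existence}

Weak solutions exist for all time by the work of Resnick \cite{Res}. Examples of
global classical solutions include the rotating solutions of \cite{CCG} and the
travelling waves of \cite{GS}. Elgindi and Jeong \cite{EJ} developed the local
theory of solutions that are homogeneous of degree one and have a discrete
rotational symmetry. Homogeneous steady states were constructed in \cite{AGJ,PC}.
Castro, C\'ordoba and Zheng \cite{CCZ} showed that, in the class of \cite{EJ},
perturbations of $\theta=|x|$ have a lifespan of order at least $\ep^{-4}$. As far
as we know, theirs is the only proof of this result in the literature. For SQG
fronts near a circle, an extended lifespan was obtained in \cite{BCGS} by
paradifferential methods.

\subsection{Radially homogeneous solutions and main results}

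Write $\theta=|x|(1+f(\alpha,t))$, where $\alpha\in\T=\R/2\pi\Z$ is the polar angle
in a suitable rotating frame. The real function $f$ is assumed to have zero mean
and $m$-fold symmetry, that is, period $2\pi/m$, for some $m\ge3$. Its equation,
derived in \cite{EJ,CCZ}, is
\begin{equation}\label{eq:f}
\pa_tf+\pa_\alpha Sf=2Sf\,\pa_\alpha f-f\,\pa_\alpha Sf,
\end{equation}
where $S$ is convolution with $-\frac1{8\pi}(1+3\cos2\alpha)\log(1-\cos\alpha)$.
Since $\log(1-\cos\alpha)=-\log2-\sum_{n\ne0}e^{in\alpha}/|n|$, the multiplier of
$S$ for $|n|\ge3$ is
\begin{equation}\label{eq:lambda}
\frac1{4|n|}+\frac3{8|n-2|}+\frac3{8|n+2|}=\frac{\lambda(n)}n,
\qquad\text{where}\quad \lambda(n)=\Big(1+\frac3{n^2-4}\Big)\sgn n .
\end{equation}
The modes $|n|\le2$ are absent from $f$, so we are free to declare that $S$ and
$\lambda$ vanish on them. In particular $S1=0$.

The main theorem of \cite{CCZ} is the case $k=16$ of the following statement.

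\begin{thm}\label{thm:main}
For each integer $k\ge3$ there are $\ep_0,c_0,C_0>0$, depending only on $k$, with
the following property. Let $s\ge k$ be real, let $m\ge3$, and let
$f_0\in H^s(\T)$ be real, of zero mean and $m$-fold symmetric, with
$0<\|f_0\|_{H^k}=\ep\le\ep_0$. Then \eqref{eq:f} has a solution with $f(0)=f_0$ on
$[0,T]$, $T=c_0\ep^{-4}$. It has zero mean and $m$-fold symmetry, and
\[
f\in C^j\big([0,T],H^{s-j}(\T)\big)\quad\text{for } 0\le j<s-\tfrac12,\qquad
\sup_{0\le t\le T}\|f(t)\|_{H^k}\le C_0\ep .
\]
\end{thm}

We also recover the second theorem of \cite{CCZ}, which is independent of the first.

\begin{thm}\label{thm:waves}
Let $c>0$ and $m\ge3$. For all $\xi$ in an open interval around $0$, equation
\eqref{eq:f} has an $m$-fold symmetric solution $u_\xi(\alpha-v_\xi t)$, where
$u_\xi=\xi\cos m\alpha+O(\xi^2)$ has zero mean and is analytic in the strip
$|\operatorname{Im}\alpha|<c$.
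\end{thm}

\subsection{Main ideas of the proofs}

\subsubsection{Theorem \ref{thm:main}: removing the derivative before the normal form}

The exponent $4$ has an arithmetic source, found in \cite{CCZ}: $\lambda$ has no
three or five wave resonances, and only trivial four wave resonances. One can
therefore correct the energy by terms of degree three, four and five so that its
derivative has degree six. This is the normal form method \cite{Sh} in its modified
energy version \cite{HITW}.

The analytic difficulty is the term $2Sf\,\pa_\alpha f$, which threatens to cost a
derivative at each correction. In \cite{CCZ} it is handled by classes of multilinear
symbols with estimates on all their finite differences. Each operation of the
normal form is shown to respect these classes, and the lost derivative is recovered
by a symmetrization.

We remove that term at the outset. The function $(1+f)^{-2}$ is a conserved density.
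We label the particles so that it is uniform, and take as unknown $w=\pa_xX-1$, where
$X$ is the flow map. The equation becomes
\begin{equation}\label{eq:intro}
\frac{d}{dt}\hat w(n)=-i\lambda(n)\hat w(n)
+i\sum_{q\ge2}\ \sum_{n_1+\dots+n_q=n}a_q(n_1,\dots,n_q)\,\hat w(n_1)\cdots\hat w(n_q),
\end{equation}
and all we need to know about the $a_q$ is that \emph{they are real and
$|a_q|\le K^q$}. Equation \eqref{eq:intro} is as easy to estimate as one with a power
nonlinearity. Local existence is Picard's theorem. The corrections to the energy
are estimated with absolute values on the Fourier side. The resonant terms drop out
because the coefficients are real. No symbol classes, commutator estimates or
symmetrizations are needed.

Several ingredients have earlier sources. Lemma \ref{lem:res} and its proof are taken
from \cite{CCZ} and are included for completeness. The use of Lagrangian variables
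to turn a fluid equation into an ODE is due to Ebin and Marsden \cite{EM}; it was
applied in \cite{EKW} to a member of the family \cite{OSW08}, which \eqref{eq:f}
resembles. Escher and Kolev \cite{EK} proved that conjugating a Fourier multiplier by
a diffeomorphism is a smooth operation, under a condition on the symbol of which
Lemma \ref{lem:diff} is a quantitative analogue. The expansion in Section
\ref{sec:exp} is of the type used by Calder\'on \cite{Cal} for the Cauchy integral.
Hunter and Ifrim \cite{HI} avoided the loss of derivatives in one normal form step for
the Burgers--Hilbert equation by a change of the space variable, which agrees with
the characteristic one to first order. Estimating normal forms through the moduli
of their coefficients is standard for semilinear equations \cite{BG}. Our
contribution is the reduction of \eqref{eq:f} to \eqref{eq:intro} and the proof that
results from it.

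\subsubsection{Theorem \ref{thm:waves}: integrating the profile equation}

For a travelling wave the conservation law can be integrated once. The resulting
equation has no derivatives, and the implicit function theorem solves it. The
analogous integration for steady states is used in \cite{OSW14,PC}.

\subsection{Outline of the paper}

Section \ref{sec:lag} introduces the Lagrangian equation. Section \ref{sec:disp}
proves two elementary facts about $\lambda$, and Section \ref{sec:exp} uses the first
of them to obtain \eqref{eq:intro}. Theorem \ref{thm:main} is proved in Section
\ref{sec:long} and Theorem \ref{thm:waves} in Section \ref{sec:waves}. Apart from
textbook analysis, the only result quoted without proof is the continuity of
inversion for Sobolev diffeomorphisms, Lemma \ref{lem:inv}(i).

\section{The equation of motion in Lagrangian coordinates}\label{sec:lag}

We write $w=\sum\hat w(n)e^{inx}$ and
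\[
\|w\|_{H^s}^2=\sum_n\max(1,|n|)^{2s}|\hat w(n)|^2,\qquad \|w\|_A=\sum_n|\hat w(n)| .
\]
Let $Z=m\Z\setminus\{0\}$, and let $H^s_m$ be the space of real functions in $H^s(\T)$
with frequencies in $Z$. Throughout, $s\ge k\ge3$, so $\|w\|_A\le\|w\|_{H^k}$ on
$H^s_m$. Implicit constants depend only on $k$ and on the indicated subscripts.

For $g=1+f$, equation \eqref{eq:f} reads
\begin{equation}\label{eq:g}
\pa_tg=2Sg\,\pa_\alpha g-g\,\pa_\alpha Sg .
\end{equation}
If $g$ is a solution and $\kappa>0$, so is $\kappa g(\alpha,\kappa t)$. For $g>0$ the
equation is equivalent to $\pa_t(g^{-2})=\pa_\alpha(2Sg\,g^{-2})$. This expresses
incompressibility, since $\frac12g^{-2}d\alpha$ is the area of an infinitesimal sector
of the region $\{\theta<1\}$. If $X$ is the flow of the velocity $-2Sg$, then
$(g^{-2}\circ X)\,\pa_xX$ does not depend on time, and we shall arrange that it
equals $1$.

This motivates the following definition. Given $w\in H^s_m$ with $\|w\|_A<1/2$, let
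$X$ be a primitive of $1+w$. It is an increasing diffeomorphism with
$X(x+2\pi/m)=X(x)+2\pi/m$. Define $g$, $U(w)$ and $F(w)$ by
\begin{equation}\label{eq:def}
g\circ X=\sqrt{1+w},\qquad U(w)=-2(Sg)\circ X,\qquad F(w)=\pa_xU(w).
\end{equation}
Adding a constant to $X$ translates $g$ and leaves $U(w)$ unchanged. The function
$F(w)$ is real, $m$-fold symmetric and of zero mean. The Lagrangian equation is
\begin{equation}\label{eq:w}
\pa_tw=F(w).
\end{equation}

To pass between $w$ and $g$ we need to invert $X$. Let $\D^\sigma$ be the set of maps
$X:\R\to\R$ with $X-\mathrm{id}\in H^\sigma(\T)$ and $X'>0$, with the $H^\sigma$
topology.

\begin{lem}\label{lem:inv}
\begin{enumerate}[(i)]
\item For real $\sigma>3/2$, the map $X\mapsto X^{-1}$ is continuous from $\D^\sigma$
to itself.
\item If $X\in\D^{k+1}$ and $\|X'-1\|_{H^k}$ is small enough, then
$\|(X^{-1})'-1\|_{H^k}\lesssim\|X'-1\|_{H^k}$.
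\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the classical fact that the $H^\sigma$ diffeomorphisms of the circle form
a topological group; see \cite[Theorem B.2]{IKT} for real $\sigma$. For (ii), let
$Y=X^{-1}$. By Sobolev embedding, $1/2\le X'\le2$ and $X'',\dots,X^{(k)}$ are
uniformly bounded. The same follows for $Y$ by differentiating $Y'=1/(X'\circ Y)$. By
the chain rule, composition with $Y$ is then uniformly bounded on $H^k$. Now use
$Y'-1=(1/X'-1)\circ Y$ and the fact that $H^k$ is an algebra.
\end{proof}

\begin{lem}\label{lem:back}
Let $w\in C^1([0,T],H^s_m)$ solve \eqref{eq:w} with $\|w\|_A<1/2$, and let $X_0$ be a
primitive of $1+w(0)$. Then $X(t)=X_0+\int_0^tU(w(\tau))\,d\tau$ satisfies
$\pa_xX=1+w$, and
\[
g=(\pa_\alpha X^{-1})^{-1/2}\in C([0,T],H^s)
\]
is an $m$-fold symmetric classical solution of \eqref{eq:g}.
\end{lem}

\begin{proof}
The function $U(w(t))$ is continuous in $(x,t)$, as one sees by using in
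\eqref{eq:def} the primitive that vanishes at $0$. So is its $x$-derivative, which is
$\pa_tw$. Hence $\pa_xX=1+w$, the map $X$ lies in $C([0,T],\D^{s+1})$, and both $X$
and $\pa_xX$ are $C^1$ in $(x,t)$. The function $g$ is the one in \eqref{eq:def}. It
lies in $C([0,T],H^s)$ by Lemma \ref{lem:inv}(i), and it is $C^1$ in $(\alpha,t)$ by
the inverse function theorem. Differentiate $g(X,t)^2=\pa_xX$ in $t$ and use
$\pa_tX=-2(Sg)\circ X$. At the point $(X,t)$ this gives
\[
2g\,(\pa_tg-2Sg\,\pa_\alpha g)=-2g^2\,\pa_\alpha Sg,
\]
which is \eqref{eq:g}.
\end{proof}

\section{The dispersion relation}\label{sec:disp}

\subsection{Finite differences}

Let $\Delta_n\phi(\ell)=\phi(\ell+n)-\phi(\ell)$. The Gaussian factor in the next
lemma serves only to justify an interchange of sums in Section \ref{sec:exp}.

\begin{lem}\label{lem:diff}
For $\delta\ge0$ and an integer $p\ge0$, let
$\phi_{p,\delta}(\ell)=\ell^p\lambda(\ell)e^{-\delta\ell^2}$. Then for all integers
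$\ell,n_1,\dots,n_p$,
\[
|\Delta_{n_1}\cdots\Delta_{n_p}\phi_{p,\delta}(\ell)|\le2\cdot44^p\,p!\,|n_1\cdots n_p| .
\]
\end{lem}

\begin{proof}
Since $|\lambda|\le2$, we may assume $p\ge1$. Write $\phi=\phi_{p,\delta}$. The
operator $\Delta_n$ is a sum of $|n|$ translates of $\pm\Delta_1$, so it is enough to
bound $\Delta_1^p\phi(\ell)$.

If $|\ell|\le p+6$, only values of $\phi$ on $[-8p,8p]$ are involved, and
\[
|\Delta_1^p\phi(\ell)|\le2^p\cdot2(8p)^p\le2(16e)^pp!\le2\cdot44^pp! .
\]
If $|\ell|>p+6$, then $\Delta_1^p\phi(\ell)$ is an average of $\phi^{(p)}(\xi)$ over
real points with $|\xi|>6$. By parity we may take $\xi>6$. On the complex disc
$|\zeta-\xi|\le\xi/2$ we have $|\zeta|\ge3$ and $\operatorname{Re}\zeta^2\ge0$. There
$\phi(\zeta)=\zeta^p(1+3/(\zeta^2-4))e^{-\delta\zeta^2}$ is holomorphic and bounded by
$2(3\xi/2)^p$. Cauchy's estimate gives $|\phi^{(p)}(\xi)|\le2\cdot3^pp!$.
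\end{proof}

\subsection{Resonances}

Let $\Gamma_p=\{(n_1,\dots,n_p)\in Z^p:n_1+\dots+n_p=0\}$ and
$\Omega=\lambda(n_1)+\dots+\lambda(n_p)$. A point of $\Gamma_4$ is \emph{degenerate} if
it is a permutation of some $(n,-n,l,-l)$. Since $\lambda$ is odd, $\Omega$ vanishes
on $\Gamma_2$ and at degenerate points.

\begin{lem}[\cite{CCZ}]\label{lem:res}
On $\Gamma_3$ and $\Gamma_5$ we have $|\Omega|\ge1/4$. At nondegenerate points of
$\Gamma_4$ we have $|\Omega|\ge(\min_j|n_j|)^{-4}$.
\end{lem}

\begin{proof}
Note that $1<\lambda(n)\le8/5$ for $n\ge3$, and $\lambda(n)\le8/7$ for $n\ge5$. We may
assume that at least half of the $n_j$ are positive. If only one is negative, then
$\Omega\ge2-8/5$. If $p=5$ and two are negative, their sum is at most $-9$, so one of
them is at most $-5$ and $\Omega\ge3-8/5-8/7>1/4$.

In the remaining case $p=4$ and, after reordering and possibly changing all signs, the
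point is $(n,\,l+l'-n,\,-l,\,-l')$ with $n=\min_j|n_j|\le l,l'$. If it is nondegenerate,
then $l,l'\ge n+1$. As $\lambda''(x)=(18x^2+24)/(x^2-4)^3\ge18x^{-4}$ for $x\ge3$,
\[
\Omega=\int_0^{l-n}\!\!\int_0^{l'-n}\lambda''(n+x+y)\,dy\,dx\ge\frac{18}{(n+2)^4}\ge n^{-4}.
\qedhere
\]
\end{proof}

\section{Multilinear expansion of the vector field}\label{sec:exp}

Put $K=88$ and $r=1/(2K)$.

\begin{prop}\label{prop:exp}
There are functions $a_q:Z^q\to\R$, with $|a_q|\le K^q$, $a_1=-\lambda$, and $a_q=0$
when $n_1+\dots+n_q=0$, such that for $w\in H^s_m$ with $\|w\|_A<r$,
\[
F(w)=i\sum_{q\ge1}F_q(w,\dots,w),\qquad
F_q(w_1,\dots,w_q)=\sum_{Z^q}a_q(n_1,\dots,n_q)\prod_{j=1}^q\hat w_j(n_j)e^{in_jx}.
\]
\end{prop}

\begin{proof}
With the notation of \eqref{eq:def}, $F(w)=-2(1+w)\,(\pa_\alpha Sg)\circ X$. Let
\[
h=(1+w)^{3/2}-(1+w)=\sum_{j\ge1}h_jw^j,\qquad h_j\in[-1,1],\quad h_1=\tfrac12 .
\]
The substitution $\alpha=X(y)$ gives
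$\hat g(\nu)=\frac1{2\pi}\int_\T e^{-i\nu X(y)}h(y)\,dy$ for $\nu\ne0$, because
$\int_\T e^{-i\nu X}X'\,dy=0$. Since $g$ is $C^1$, its Fourier series converges
absolutely. Hence $(\pa_\alpha Sg)\circ X=i\lim_{\delta\downarrow0}I_\delta$, where
\[
I_\delta(x)=\sum_{\nu\in\Z}\lambda(\nu)e^{-\delta\nu^2}\,
\frac1{2\pi}\int_\T e^{i\nu(X(x)-X(y))}h(y)\,dy .
\]
Insert here the Fourier series of $h$ and the expansion
\[
e^{i\nu(X(x)-X(y))}=e^{i\nu(x-y)}\sum_{p\ge0}\frac{\nu^p}{p!}
\Big(\sum_{n\in Z}\frac{\hat w(n)}n\,(e^{inx}-e^{iny})\Big)^p .
\]
For $\delta>0$ the resulting multiple series converges absolutely, being dominated by
$2\|h\|_A\sum_\nu e^{-\delta\nu^2+2|\nu|\|w\|_A}$. Multiplying out the product, we find
\begin{align*}
&\sum_\nu\phi_{p,\delta}(\nu)\,\frac1{2\pi}\int_\T e^{i\nu(x-y)}e^{i\ell y}
\prod_{j=1}^p(e^{in_jx}-e^{in_jy})\,dy\\
&\qquad=e^{i(\ell+n_1+\dots+n_p)x}\sum_{J\subset\{1,\dots,p\}}(-1)^{|J|}
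\phi_{p,\delta}\Big(\ell+\sum_{j\in J}n_j\Big),
\end{align*}
and the last sum is $(-1)^p\Delta_{n_1}\cdots\Delta_{n_p}\phi_{p,\delta}(\ell)$.
Therefore
\begin{equation}\label{eq:I}
I_\delta(x)=\sum_{p\ge0}\ \sum_{\ell,n_1,\dots,n_p}
\frac{(-1)^p\Delta_{n_1}\cdots\Delta_{n_p}\phi_{p,\delta}(\ell)}{p!\,n_1\cdots n_p}\,
\hat h(\ell)e^{i\ell x}\prod_{j=1}^p\hat w(n_j)e^{in_jx}.
\end{equation}
The fraction is real, and by Lemma \ref{lem:diff} it is bounded by $2\cdot44^p$
uniformly in $\delta$. As $44\|w\|_A<1$, dominated convergence allows us to set
$\delta=0$.

Now substitute $h=\sum h_jw^j$ in \eqref{eq:I}, multiply by $-2i(1+w)$, and collect the
terms of degree $q$ in $w$. Their symbol is $i$ times a sum of at most $2q$ real
terms, each bounded by $4\cdot44^{q-1}$. This defines $a_q$, with $|a_q|\le K^q$ and
$a_1=-2h_1\lambda=-\lambda$. Finally, the terms with $n_1+\dots+n_q=0$ add up to the
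mean of $F(w)$, which is zero, so they may be deleted.
\end{proof}

From $|n_1+\dots+n_q|^s\le q^s\sum_j|n_j|^s$ and Young's inequality we obtain, for
complex functions $w_j$ with frequencies in $Z$,
\begin{equation}\label{eq:tame}
\|F_q(w_1,\dots,w_q)\|_{H^s}\le K^qq^s\sum_{j=1}^q\|w_j\|_{H^s}\prod_{l\ne j}\|w_l\|_A .
\end{equation}
The same bound holds with $|a_q|$ in place of $a_q$. Sum over $q$, using $Kr=1/2$. On
the open set $\{\|w\|_A<r\}$ of $H^s_m$, the map $F$ takes values in $H^s_m$, is
Lipschitz on bounded subsets, and satisfies
\begin{equation}\label{eq:tail}
\Big\|\sum_{q\ge d}F_q(w,\dots,w)\Big\|_{H^s}\lesssim_{s,d}\|w\|_A^{d-1}\|w\|_{H^s},
\qquad d\ge1 .
\end{equation}
By Picard's theorem, \eqref{eq:w} is locally solvable in this set. By
\eqref{eq:tail} with $d=1$ and Gronwall's inequality, \emph{the solution continues in
$H^s_m$ as long as $\|w\|_A\le r/2$}. Note that $r$ does not depend on $s$ or $m$.

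\section{Long-time existence}\label{sec:long}

\subsection{The modified energy}

\begin{prop}\label{prop:energy}
There is a real functional $E$ on $H^k_m$ such that, for $\|w\|_{H^k}<r$,
\[
\big|E(w)-\|w\|_{H^k}^2\big|\lesssim\|w\|_{H^k}^3,
\qquad\text{and}\qquad
\Big|\frac d{dt}E(w)\Big|\lesssim\|w\|_{H^k}^6\quad\text{along solutions of \eqref{eq:w}.}
\]
\end{prop}

\begin{proof}
We use multilinear forms
\[
B(w_1,\dots,w_p)=\sum_{\Gamma_p}b(n_1,\dots,n_p)\,\hat w_1(n_1)\cdots\hat w_p(n_p)
\]
with \emph{real} symbols $b$, and abbreviate $B(w,\dots,w)$ to $B(w)$. We call $B$
\emph{admissible} if
$\sum_{\Gamma_p}|b|\prod_j|\hat w_j(n_j)|\lesssim\prod_j\|w_j\|_{H^k}$. Define
\[
D_qB(w_1,\dots,w_{p+q-1})=\sum_{j=1}^p
B\big(w_1,\dots,F_q(w_j,\dots,w_{j+q-1}),\dots,w_{p+q-1}\big).
\]
The symbol of $D_qB$ is a sum of $p$ products of a value of $b$ and a value of $a_q$,
so it is real. The symbol of $D_1B$ is $-\Omega b$. If $B$ is admissible, then so is
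$D_qB$, by \eqref{eq:tame} for $|a_q|$. Moreover, by \eqref{eq:tail} with $d=7-p$, an
admissible form of degree $2\le p\le5$ satisfies, along solutions,
\begin{equation}\label{eq:dB}
\frac d{dt}B(w)=i\sum_{q=1}^{6-p}D_qB(w)+O(\|w\|_{H^k}^6).
\end{equation}

\emph{Construction.} Let $B_2$ have symbol $b_2=n_1^{2k}$, so that
$B_2(w)=\|w\|_{H^k}^2$. For $p=3,4,5$ in turn, let $\gamma_p$ be the symbol of $G_p$,
where
\[
G_3=D_2B_2,\qquad G_4=D_3B_2+D_2B_3,\qquad G_5=D_4B_2+D_3B_3+D_2B_4,
\]
and let $B_p$ have symbol $b_p=\gamma_p/\Omega$ where $\Omega\ne0$ and $b_p=0$
elsewhere. Put
\[
E=\operatorname{Re}\,(B_2+B_3+B_4+B_5).
\]

\emph{Admissibility.} The form $B_2$ is admissible by Cauchy--Schwarz. By Lemma
\ref{lem:res}, division by $\Omega$ preserves admissibility in degrees $3$ and $5$. So
$B_3$ is admissible, and $B_5$ will be once $B_4$ is. Let $N=\max_j|n_j|$. Since the
$a_q$ are bounded, we get successively $|\gamma_3|\lesssim N^{2k}$,
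$|b_3|\lesssim N^{2k}$ and $|\gamma_4|\lesssim N^{2k}$. On the part of $\Gamma_4$ where
$|n_1|\ge|n_2|\ge|n_3|\ge|n_4|$ we have $|n_1|\le3|n_2|$, so Lemma \ref{lem:res} gives
\[
|b_4|\lesssim|n_1|^{2k}|n_4|^4\lesssim|n_1|^k|n_2|^k\,n_3^2\,n_4^2 .
\]
Apply Cauchy--Schwarz in $n_1$ with $n_3,n_4$ fixed, and then use
$\sum n^2|\hat w(n)|\lesssim\|w\|_{H^3}$. The other orderings are treated in the same
way. Thus all the $B_p$ are admissible, which proves the first estimate.

\emph{Cancellation.} Add the identities \eqref{eq:dB} and group the terms by degree:
\[
\frac d{dt}\sum_{p=2}^5B_p(w)=iD_1B_2(w)+i\sum_{p=3}^5(D_1B_p+G_p)(w)+O(\|w\|_{H^k}^6).
\]
Here $D_1B_2=0$, and the symbol $\gamma_p-\Omega b_p$ of $D_1B_p+G_p$ vanishes wherever
$\Omega\ne0$. By Lemma \ref{lem:res}, only the degenerate points of $\Gamma_4$ remain.
Each of them contributes $i\gamma_4\,|\hat w(n)|^2|\hat w(l)|^2$, which is purely
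imaginary. Taking real parts gives the second estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{The initial datum.} Choose $\kappa>0$ so that, for $g_0=(1+f_0)/\kappa$, the
function $g_0^{-2}$ has mean one. Since $H^k$ is an algebra,
$|\kappa-1|+\|g_0^{-2}-1\|_{H^k}\lesssim\ep$. The map
$\alpha\mapsto\int_0^\alpha g_0^{-2}$ belongs to $\D^{s+1}$ and commutes with
translation by $2\pi/m$. Let $X_0$ be its inverse and $w_0=X_0'-1$. By Lemma
\ref{lem:inv}, $w_0\in H^s_m$ and $\|w_0\|_{H^k}\le\eta:=C_1\ep$, with $C_1=C_1(k)$.

\emph{The Lagrangian solution.} Take $\ep_0$ so small that $2\eta\le r/2$, and solve
\eqref{eq:w} in $H^s_m$ with $w(0)=w_0$. As long as $\|w\|_{H^k}\le2\eta$, the solution
continues, and Proposition \ref{prop:energy} gives
\[
\|w(t)\|_{H^k}^2\le\eta^2+C_2\eta^3+C_2\,t\,\eta^6,\qquad C_2=C_2(k).
\]
The right side is at most $3\eta^2$ if $C_2\eta\le1$ and
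$t\le T_1:=(C_2\eta^4)^{-1}$. By continuity, $w$ exists in $H^s_m$ on $[0,T_1]$ and
satisfies $\|w\|_{H^k}\le2\eta$ there.

\emph{Return to $f$.} Lemma \ref{lem:back} gives an $m$-fold symmetric solution
$g\in C([0,T_1],H^s)$ of \eqref{eq:g} with $g(0)=g_0$. By Lemma \ref{lem:inv}(ii),
$\|g-1\|_{H^k}\lesssim\ep$. We may assume $\kappa\le2$. Then
\[
f(\alpha,t)=\kappa g(\alpha,\kappa t)-1
\]
solves \eqref{eq:f} on $[0,T]$, where $T=T_1/2=c_0\ep^{-4}$, with $f(0)=f_0$ and
$\|f\|_{H^k}\lesssim\ep$. Its mean stays zero, because $\pa_\alpha S$ is antisymmetric
and hence $\frac d{dt}\int f=-3\int f\,\pa_\alpha Sf=0$. None of the constants depends
on $s$ or $m$.

Finally, $f\in C([0,T],H^s)$. Suppose that $f\in C^{j-1}([0,T],H^{s-j+1})$ with
$1\le j<s-1/2$. Then $f$, $\pa_\alpha f$, $Sf$ and $\pa_\alpha Sf$ belong to
$C^{j-1}([0,T],H^{s-j})$. Since $H^{s-j}$ is an algebra, \eqref{eq:f} shows that
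$\pa_tf$ does too. Thus $f\in C^j([0,T],H^{s-j})$, and the theorem follows by
induction. \qed

\section{Travelling waves and proof of Theorem \ref{thm:waves}}\label{sec:waves}

The function $u(\alpha-vt)$ solves \eqref{eq:f} exactly when
$(1+u)Su'=(v+2Su)u'$. This holds if $v+2Su=\beta(1+u)^2$ for some constant $\beta$, as
one sees by differentiating. Let $P$ be the operator that subtracts the mean. It is
therefore enough to solve
\begin{equation}\label{eq:wave}
(\beta-S)u+\tfrac12\beta P(u^2)=0
\end{equation}
and to put $v=\beta\big(1+\frac1{2\pi}\int_\T u^2\big)$.

Let $W$ be the Banach space of real series $u=\sum_{j\ge1}u_j\cos jm\alpha$ with
$\sum e^{cjm}|u_j|<\infty$, and let $W_0$ be the subspace where $u_1=0$. The elements
of $W$ are analytic for $|\operatorname{Im}\alpha|<c$, and $(u,\tilde u)\mapsto P(u\tilde u)$
is a bounded bilinear map on $W$. With $u=\xi(\cos m\alpha+\psi)$ and $\psi\in W_0$,
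equation \eqref{eq:wave} follows from
\[
\Phi(\xi,\beta,\psi):=(\beta-S)(\cos m\alpha+\psi)
+\tfrac12\beta\xi\,P\big((\cos m\alpha+\psi)^2\big)=0 .
\]
The map $\Phi:\R\times\R\times W_0\to W$ is smooth and vanishes at $(0,\beta_m,0)$,
where $\beta_m=\lambda(m)/m$. Its derivative in $(\beta,\psi)$ at that point is
\[
(\dot\beta,\dot\psi)\mapsto\dot\beta\cos m\alpha+(\beta_m-S)\dot\psi .
\]
This is an isomorphism from $\R\times W_0$ to $W$, since by \eqref{eq:lambda} the
multiplier of $S$ is positive and strictly decreasing for $n\ge3$. The implicit
function theorem gives smooth solutions $\beta(\xi)$, $\psi(\xi)$ for small $|\xi|$,
with $\psi(0)=0$. Then $u_\xi=\xi(\cos m\alpha+\psi(\xi))$ is the required profile.
\qed

\end{document}
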